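\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ve}{\varepsilon}
\newcommand{\norm}[1]{\left\| #1 \right\|}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propo}[thm]{Proposition}
\newtheorem{corol}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{probl}[thm]{Problem}
\numberwithin{equation}{section}

\begin{document}

\title[Lifting orthogonality relations]{Lifting orthogonality relations in $C^*$-algebras\\ and almost commuting matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite graph prescribes relations on positive elements of a $C^*$-algebra: elements at adjacent vertices are to be orthogonal. We prove that the relations of every cycle lift from arbitrary quotients, and that the class of graphs whose relations lift is closed under clique sums. It therefore contains all outerplanar graphs, all chordal graphs, and all graphs of maximum degree two. In the other direction, we use the $K$-theoretic obstructions for almost commuting operators to find a planar graph of maximum degree three, on twenty vertices, whose relations do not lift. There are examples of arbitrarily large girth, and examples that already fail to be stable for real or complex matrices.
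\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

Let $\Gamma$ be a finite simple graph with vertex set $V$. A \emph{$\Gamma$-family} in a $C^*$-algebra is a family $(h_v)_{v\in V}$ of positive elements such that $h_vh_w=0$ whenever $v$ and $w$ are adjacent. Nothing is required of the other pairs; in particular they need not commute. We call $\Gamma$ \emph{liftable} if every $\Gamma$-family in a quotient $B/I$ is the image of a $\Gamma$-family in $B$. By functional calculus, contractions can then be lifted to contractions. So $\Gamma$ is liftable exactly when
$$C^*\langle\, h_v \ (v\in V) \mid 0\le h_v\le 1,\ h_vh_w=0 \text{ for adjacent } v,w \,\rangle$$
is projective in the sense of shape theory \cite{Blackadar}.

The case of one edge is the familiar fact that an orthogonal pair lifts to an orthogonal pair (see Akemann and Pedersen \cite{AP}). Using this fact repeatedly, together with the corona methods of Olsen and Pedersen \cite{OP}, one can treat complete graphs, complete bipartite graphs and forests. Loring's book \cite{LoringBook} is the standard source for arguments of this kind. They lead, for example, to the projectivity of the function algebras of trees and dendrites (\cite{LoringProj}, \cite{CD}).

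For an arbitrary graph, two weaker statements are known. Loring and Shulman \cite{LS} proved a lifting theorem for softened homogeneous relations, which covers the relations $\norm{h_vh_w}\le\ve$ for each fixed $\ve>0$. Dykema and Paulsen (Lemma~3.12 of \cite{DP}) showed that projections which are almost orthogonal along a graph, as measured by a trace, are close in the tracial $2$-norm to exactly orthogonal ones. Neither result answers the following.

\begin{probl}\label{problem}
Is every finite graph liftable? Is every cycle?
\end{probl}

We know of no earlier result that decides a cycle of length five or more, or that exhibits a graph which is not liftable. The pentagon already shows the difficulty. After four of its vertices have been lifted, the fifth must be made orthogonal to the span of the ranges of its two neighbours. The span of two subspaces can grow a great deal under a small perturbation.

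In this paper we answer both parts of Problem~\ref{problem}.

\begin{thm}\label{main}
\begin{enumerate}
\item Every cycle is liftable. So is every graph of maximum degree at most two, every outerplanar graph, every chordal graph, and every graph with at most five vertices.
\item There is a planar graph of maximum degree three, with twenty vertices, that is not liftable. There are planar graphs of maximum degree three and arbitrarily large girth that are not liftable.
\end{enumerate}
\end{thm}

Thus two is the largest degree bound that guarantees liftability. We do not obtain a characterization of all liftable graphs.

Section~2 sets up a way of moving subspaces by invertible elements of $1+I$. Cycles are treated in Section~3. There we push the error around the cycle many times. On an odd cycle the error decays. On an even cycle it collects where every second subspace nearly coincides, and we damp it there with a similarity. Similarities in $1+I$ were used to correct norms of lifts in \cite{LSOlsen}. Section~4 proves the closure properties that give the rest of part~(1). In Section~5 we encode commutation by orthogonality and deduce part~(2), together with versions for real and complex matrices.

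All $C^*$-algebras are complex until Section~5, and ideals are closed and two-sided. We write $a_+$ for the positive part of a self-adjoint element $a$.

\section{Kernel Projections and Local Units}

We begin with a standard reduction to corona algebras.

\begin{lemma}\label{corona}
\begin{enumerate}
\item A graph $\Gamma$ is liftable provided that $\Gamma$-families lift from $M(I)/I$ to $M(I)$ for every separable $C^*$-algebra $I$.
\item If $I$ is separable and $(h_v)$ is a $\Gamma$-family in $M(I)/I$, then there is a $\Gamma$-family $(k_v)$ of contractions in $M(I)/I$ with $k_vh_v=h_v$ for all $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Given a $\Gamma$-family in $B/I$, we may replace $B$ by the subalgebra generated by some lifts, so that $I$ is separable. Then $B$ is the pullback of $M(I)$ and $B/I$ over $M(I)/I$. Map the family to $M(I)/I$ and lift it to $M(I)$. Together with the original family this defines a $\Gamma$-family in $B$.

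(2) By Pedersen's theorem \cite{Pedersen}, for any orthogonal positive $a,b\in M(I)/I$ there is a positive contraction $k$ with $ka=a$ and $kb=0$. Apply this with $a$ the element at $v$ and $b$ the sum of the elements at the neighbours of $v$. Replacing $a$ by $k$ gives another $\Gamma$-family. Do this at each vertex in turn.
\end{proof}

From now until Section~5, unless stated otherwise, $B$ is a unital $C^*$-algebra and $I$ is an ideal of $B$. For positive $b\in B$ let $N(b)\in B^{**}$ be the kernel projection of $b$; it is a closed projection in the sense of \cite{Akemann}. In any unital representation of $B$, it acts as the projection onto $\ker b$. We put
$$\theta(a,b)=\norm{N(a)N(b)}\qquad\text{and}\qquad e_t(b)=(1-b/t)_+\quad(t>0).$$
Then $e_t(b)$ is a positive contraction in $B$ with $e_t(b)N(b)=N(b)$ and $\norm{b\,e_t(b)}\le t$. The next lemma transfers estimates from $N(b)$ to these elements of $B$.

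\begin{lemma}\label{limit}
Let $b_1,\dots,b_r\in B$ be positive and let $\Phi$ be a noncommutative polynomial with coefficients in $B$. Suppose that $\norm{\Phi(f_1,\dots,f_r)}\le\gamma$ in every unital representation of $B$, for all operators $0\le f_j\le N(b_j)$. If $f_{j,t}\in B$ are positive contractions with $\norm{b_jf_{j,t}}\to0$ as $t\to0$, then
$$\limsup_{t\to0}\norm{\Phi(f_{1,t},\dots,f_{r,t})}\le\gamma .$$
\end{lemma}

\begin{proof}
Choose $t_i\to0$ along which the upper limit is attained, and let $f_j$ be the class of $(f_{j,t_i})_i$ in $\ell^\infty(B)/c_0(B)$. Then $b_jf_j=0$. So $0\le f_j\le N(b_j)$ in a faithful unital representation of this algebra, and the hypothesis applies.
\end{proof}

In particular, $\norm{e_t(a)e_t(b)}\to\theta(a,b)$ as $t\to0$.

\begin{defin}
Positive elements $a,b\in B$ are \emph{separated modulo $I$} if $e_t(a)e_t(b)\in I$ for some $t>0$.
\end{defin}

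In that case $e_s(a)e_{s'}(b)\in I$ for all $s,s'\le t$. The condition depends only on the images of $a$ and $b$ in $B/I$.

The invertible elements of $B$ act on the positive ones by $x\cdot b=(x^{-1})^*bx^{-1}$. In every representation $\ker(x\cdot b)=x\ker b$. This gives
\begin{equation}\label{vector}
\norm{N(x\cdot a)\xi}\le\norm{x^{-1}}\norm{N(a)x^*\xi}
\end{equation}
for every vector $\xi$, and
\begin{equation}\label{angle}
\frac{\norm{N(a)x^*yN(b)}}{\norm{x}\norm{y}}\le\theta(x\cdot a,y\cdot b)\le\norm{x^{-1}}\norm{y^{-1}}\norm{N(a)x^*yN(b)} .
\end{equation}
Acting by elements of $1+I$ preserves separation modulo $I$.

Finally, for a positive contraction $k\in B$ we write
$$k^\flat=(\tfrac12-k)_+\qquad\text{and}\qquad k^\sharp=(2k-1)_+ .$$
Then $N(k^\flat)$ is the spectral projection of $k$ for $[\frac12,1]$, so that for all $y\in B^{**}$,
\begin{equation}\label{flat}
\|yN(k^\flat)\|\le2\norm{yk},\qquad e_{1/2}(k^\flat)=\min(1,2k),\qquad N(k^\flat)k^\sharp=k^\sharp .
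\end{equation}

\section{Orthogonality Around a Cycle}

Fix $n\ge3$ and let $C_n$ be the cycle with vertex set $\Z/n$. This section is devoted to the following theorem.

\begin{thm}\label{cycles}
The cycle $C_n$ is liftable. Moreover, there is a constant $C$, depending only on $n$, with the following property. If $(h_j)_{j\in\Z/n}$ are positive contractions in a $C^*$-algebra and $\norm{h_jh_{j+1}}\le\delta$ for all $j$, then that algebra contains a $C_n$-family $(h_j')$ of contractions with $\|h_j-h_j'\|\le C\delta^{1/27}$.
\end{thm}

We have made no attempt to optimize the exponent. The theorem will follow from a statement about kernel projections.

\begin{defin}
A \emph{$\delta$-cycle} is a family $(b_j)_{j\in\Z/n}$ of positive elements of $B$ such that, for every $j$, the elements $b_j$ and $b_{j+1}$ are separated modulo $I$ and $\theta(b_j,b_{j+1})<\delta$.
\end{defin}

Throughout this section the constants in $O(\cdot)$, and the meaning of ``$\delta$ is small'', depend only on $n$. We set
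$$\rho=\delta^{1/25}.$$

\begin{propo}\label{exact}
If $\delta$ is small and $(b_j)$ is a $\delta$-cycle, then there are invertible $y_j\in1+I$ with $\norm{y_j-1}=O(\rho)$ and
$$N(b_{j+1})\,y_{j+1}^*y_j\,N(b_j)=0\qquad\text{for all } j.$$
\end{propo}

We prove this after three lemmas. The first is a quantitative form of an argument of Halperin \cite{Halperin}.

\begin{lemma}\label{products}
Let $f_1,\dots,f_n$ be positive contractions on a Hilbert space and let $T=f_n\cdots f_1$. Then $\norm{(1-f_k)T^m}\le2n\,m^{-1/4}$ for all $k$ and all $m\ge1$.
\end{lemma}

\begin{proof}
For a vector $\xi$ put $\xi_0=\xi$, $\xi_l=f_l\xi_{l-1}$ and $D(\xi)=\norm{\xi}^2-\norm{T\xi}^2$. Since $(1-f_l)^2\le1-f_l^2$, we have $\sum_l\norm{\xi_{l-1}-\xi_l}^2\le D(\xi)$. Both $\norm{(1-T)\xi}$ and $\norm{(1-f_k)\xi}$ are at most $\sum_l\norm{\xi_{l-1}-\xi_l}$, and hence at most $(nD(\xi))^{1/2}$.

Now let $\norm{\xi}\le1$. The sequence $\norm{(1-T)T^l\xi}$ is non-increasing, so
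$$m\norm{(1-T)T^m\xi}^2\le n\sum_{l<m}D(T^l\xi)\le n .$$
Therefore $D(T^m\xi)\le2(n/m)^{1/2}$, and $\norm{(1-f_k)T^m\xi}^2\le2n(n/m)^{1/2}$.
\end{proof}

When $n$ is even we may speak of even and odd vertices. Given $(b_j)$, write $q_j=N(b_j)$ and consider the following condition.
\begin{itemize}
\item[$(*)$] In every unital representation of $B$, if $\norm{\xi}\le1$ and $\norm{(1-q_k)\xi}\le\rho^2$ for all even $k$, then $\norm{q_wq_v\xi}\le\delta/8$ for every even $v$ and $w=v\pm1$.
\end{itemize}

\begin{lemma}\label{push}
Let $\delta$ be small and let $(b_j)$ be a $2\delta$-cycle. Suppose that $n$ is odd, or that $n$ is even and $(*)$ holds. Then there are invertible $x_j\in1+I$ with $\norm{x_j-1}=O(\delta^{2/3})$ such that $(x_j\cdot b_j)$ is a $\delta/2$-cycle.
\end{lemma}

\begin{proof}
Put $m=\lceil\delta^{-1/3}\rceil$ and $L=2nm$. Since $1/12>2/25$ and $\delta$ is small, $2n\,m^{-1/4}\le\rho^2$. Let $q_j=N(b_j)$ and $f_j=e_t(b_j)$, with $t$ so small that $f_{j+1}f_j$ lies in $I$ and has norm less than $2\delta$. Define
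$$R_j^{(0)}=f_{j+1}f_j,\qquad R_j^{(l+1)}=-f_{j+1}\big(R_{j-1}^{(l)}\big)^*,\qquad c_j=-\sum_{l=0}^{L-1}\big(R_{j-1}^{(l)}\big)^* ,$$
and let $x_j=1+c_j$. Then $c_j\in I$ and $\norm{c_j}\le2L\delta=O(\delta^{2/3})$. Because $f_jq_j=q_j$, we have
\begin{align*}
q_{j+1}(1+c_{j+1}^*+c_j)q_j
&=q_{j+1}\Big(R_j^{(0)}-\sum_{l<L}R_j^{(l)}+\sum_{l<L}R_j^{(l+1)}\Big)q_j\\
&=q_{j+1}R_j^{(L)}q_j .
\end{align*}
Hence $\|q_{j+1}x_{j+1}^*x_jq_j\|\le\|R_j^{(L)}\|+O(\delta^{4/3})$. By \eqref{angle}, it is enough to show that $\|R_j^{(L)}\|\le\delta/4$ for all sufficiently small $t$.

The recursion gives $R_j^{(l+2)}=f_{j+1}R_{j-2}^{(l)}f_j$, and so
\begin{equation}\label{residual}
R_j^{(L)}=(T_{j+1}^*)^mf_{j+1}f_jT_j^m,\qquad\text{where } T_j=f_{j+2}f_{j+4}\cdots f_{j+2n}.
\end{equation}
By Lemma~\ref{limit}, it suffices to bound this polynomial by $\delta/5$ when the $f_j$ are instead arbitrary operators with $0\le f_j\le q_j$ in some representation. In that case $\norm{f_{j+1}f_j}\le2\delta$. Let $\xi=T_j^m\xi_0$, where $\xi_0$ is a unit vector. By Lemma~\ref{products}, $\norm{(1-f_k)\xi}\le\rho^2$ for each factor $f_k$ of $T_j$.

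If $n$ is odd, every $f_k$ is a factor. Then $\norm{\xi}\le\norm{f_{j+1}f_j\xi}+2\rho^2\le2\delta+2\rho^2$, and \eqref{residual} has norm at most $2\delta(2\delta+2\rho^2)\le\delta/5$.

If $n$ and $j$ are even, then $f_k$ is a factor for every even $k$. For such $k$ we have $\norm{(1-q_k)\xi}=\norm{(1-q_k)(1-f_k)\xi}\le\rho^2$. So $(*)$ gives
$$\norm{f_{j+1}f_j\xi}\le\norm{q_{j+1}q_jf_j\xi}\le\delta/8+2\delta\rho^2\le\delta/5 .$$
If $n$ is even and $j$ is odd, apply the same argument to the adjoint of \eqref{residual}.
\end{proof}

It remains to arrange $(*)$. On an even cycle, the inner products between neighbouring subspaces do not change if we apply a positive invertible $g$ at the even vertices and $g^{-1}$ at the odd ones. We take $g$ large where the even subspaces nearly coincide. This hardly moves the subspaces, but it lengthens the vectors there and so reduces the normalized error.

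\begin{lemma}\label{scale}
Let $n$ be even, let $\delta$ be small, and let $(b_j)$ be a $\delta$-cycle. Then there are invertible $x_j\in1+I$ with $\norm{x_j-1}=O(\rho)$ such that $(x_j\cdot b_j)$ is a $2\delta$-cycle satisfying $(*)$.
\end{lemma}

\begin{proof}
In this proof $k$ and $v$ are even vertices and $w$ is odd. Put $p_j=N(b_j)$ and
$$e_j=e_t(b_j),\qquad d_j=1-e_j,\qquad e_j'=\min(1,2e_{2t}(b_j)),$$
so that $e_j'e_j=e_j$ and $e_jp_j=p_j$. By Lemma~\ref{limit} we can fix $t$ so that, for all adjacent $v$ and $w$, the element $E_{wv}=e_w'e_v'$ lies in $I$ and has norm less than $\delta$. Let $K=63$ and
$$\Delta=\sum_{k\text{ even}}d_k^2,\qquad\alpha=(1-\rho^{-2}\Delta)_+,\qquad G=1+K\alpha,\qquad G_k=1+Ke_k\alpha e_k .$$
Since $\alpha^{1/2}d_k^2\alpha^{1/2}\le\alpha\Delta\le\rho^2$, and since $\norm{e_we_{w+1}}<\delta\le\rho$, we have
\begin{equation}\label{alpha}
\|d_k\alpha^{1/2}\|\le\rho\qquad\text{and}\qquad\|e_w\alpha^{1/2}\|\le2\rho .
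\end{equation}

Next we cut $\alpha$ down to the ideal. For a positive contraction $u\in I$, put
$$\beta=\alpha^{1/2}u\alpha^{1/2},\qquad g=1+K\beta,\qquad g_k=1+Ke_k\beta e_k .$$
Choose $z$ far along an approximate unit of $I$ that is quasicentral for $B$. Then choose $u$ with $zu$ very close to $z$. In this way we obtain
\begin{equation}\label{cut}
\norm{Gz-zg}\le\rho^2,\qquad\norm{d_kG_kz-zd_kg_k}\le\rho^2,\qquad\norm{E_{wv}(1-z)}\le\delta\rho .
\end{equation}
Define elements of $1+I$ by
$$x_v=gg_v^{-1}\qquad\text{and}\qquad x_w=1+(g^{-1}-1)e_w .$$
We have $x_v-1=K(\beta-e_v\beta e_v)g_v^{-1}$ and $x_w-1=-Kg^{-1}\beta e_w$. So \eqref{alpha} gives $\norm{x_j-1}\le2K\rho$ for all $j$, and we may assume that $\|x_j^{-1}\|\le5/4$.

Observe that $x_wp_w=g^{-1}p_w$. Also $g_v^{-1}=1-Ke_v\beta e_vg_v^{-1}$, which shows that $e_v'g_v^{-1}p_v=g_v^{-1}p_v$. Thus for adjacent $v$ and $w$,
\begin{equation}\label{newerror}
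p_wx_w^*x_vp_v=p_wg_v^{-1}p_v=p_wE_{wv}g_v^{-1}p_v .
\end{equation}
This has norm less than $\delta$, so $(x_j\cdot b_j)$ is a $2\delta$-cycle by \eqref{angle}.

To verify $(*)$, let $q_j=N(x_j\cdot b_j)$ and let $\xi$ be a vector as in that condition. Put
$$\eta=g^{-1}\xi,\qquad\eta'=z\eta,\qquad\zeta_k=x_k^{-1}q_k\xi .$$
Then $\zeta_k$ lies in the range of $p_k$, so $d_k\zeta_k=0$. Since $x_k^{-1}\xi=g_k\eta$, we have $\norm{\zeta_k-g_k\eta}\le2\rho^2$. With \eqref{cut} this gives
\begin{equation}\label{eta}
\norm{d_kG_k\eta'}\le3\rho^2\qquad\text{and}\qquad\norm{G\eta'}\le2 .
\end{equation}
Moreover, by \eqref{vector}, \eqref{newerror} and \eqref{cut},
\begin{equation}\label{target}
\norm{q_wq_v\xi}=\norm{q_wx_v\zeta_v}\le2\norm{E_{wv}g_v^{-1}\zeta_v}\le2\delta\norm{\eta'}+O(\delta\rho).
\end{equation}

We now show that $\alpha$ almost fixes $\eta'$. Let $\nu_k=Kd_k\alpha\eta'$, a vector of norm at most $K\rho$. We have
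$$d_kG_k\eta'=d_k\eta'+e_k\nu_k-Ke_k(d_k\alpha d_k)\eta'$$
and $\norm{d_k\alpha d_k}\le\rho^2$. So \eqref{eta} yields
$$d_k\eta'=-e_k\nu_k+O(\rho^2)\qquad\text{and}\qquad d_kG\eta'=d_k\eta'+\nu_k=d_k\nu_k+O(\rho^2).$$
Because $d_ke_k\ge0$, it follows that
$$\operatorname{Re}\langle d_k\eta',d_kG\eta'\rangle=-\langle d_ke_k\nu_k,\nu_k\rangle+O(\rho^3)\le O(\rho^3).$$
Summing over even $k$, we get $\langle G\Delta\eta',\eta'\rangle=O(\rho^3)$. Now $G$ and $\alpha$ are functions of $\Delta$, and $G\Delta\ge\Delta\ge\rho^2(1-\alpha)^2$. Hence $\norm{(1-\alpha)\eta'}=O(\rho^{1/2})$.

Finally, $64\eta'=G\eta'+K(1-\alpha)\eta'$, so $\norm{\eta'}\le1/32+O(\rho^{1/2})$. For small $\delta$, the right side of \eqref{target} is therefore at most $\delta/8$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{exact}]
Apply Lemma~\ref{push}, preceded by Lemma~\ref{scale} if $n$ is even. This turns a $\delta$-cycle into a $\delta/2$-cycle, using elements of $1+I$ at distance $O(\delta^{1/25})$ from $1$. Repeat with $\delta/2,\delta/4,\dots$, and let $y_j^{(i)}$ be the product of the elements used at vertex $j$ in the first $i$ rounds.

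Since $\sum_i(2^{-i}\delta)^{1/25}=O(\rho)$, these products converge to an invertible $y_j\in1+I$ with $\norm{y_j-1}=O(\rho)$. The family $(y_j^{(i)}\cdot b_j)$ is a $2^{-i}\delta$-cycle. Letting $i\to\infty$ in the first inequality of \eqref{angle} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cycles}]
By Lemma~\ref{corona}, we may assume that we are given $C_n$-families $(h_j)$ and $(k_j)$ in $B/I$, with $B$ unital, $\norm{k_j}\le1$ and $k_jh_j=h_j$. Choose positive lifts $\tilde h_j$ and positive contractive lifts $\tilde k_j$. Fix a $\delta$ to which Proposition~\ref{exact} applies.

The products $\tilde k_j^{1/2}\tilde k_{j+1}^{1/2}$ lie in $I$. Replacing $\tilde k_j$ by $\tilde k_j^{1/2}(1-u)\tilde k_j^{1/2}$, with $u$ far along an approximate unit of $I$, we may assume that $\|\tilde k_j\tilde k_{j+1}\|<\delta/4$. By \eqref{flat}, $(\tilde k_j^\flat)$ is a $\delta$-cycle. If the $y_j$ are given by Proposition~\ref{exact}, then the elements
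$$y_j\,\tilde k_j^\sharp\,\tilde h_j\,\tilde k_j^\sharp\,y_j^*$$
form a $C_n$-family that lifts $(h_j)$.

For the second statement we may assume that $\delta$ is positive and small. Let $I$ be the given algebra and let $B$ be its unitization. Put $s=\delta^{1/27}$ and $b_j=(s-h_j)_+$. Then $e_s(b_j)\in I$, and $N(b_j)$ is the spectral projection of $h_j$ for $[s,1]$. So $\theta(b_j,b_{j+1})\le\delta/s^2=s^{25}$, and $(b_j)$ is a $2s^{25}$-cycle. Proposition~\ref{exact} gives $y_j$ with $\norm{y_j-1}=O(s)$. The elements $y_j(h_j-s)_+y_j^*$ form a $C_n$-family within $O(s)$ of $(h_j)$. Rescaling them to be contractions changes them by $O(s)$.
\end{proof}

\section{Clique Sums and Substitution}

A graph $\Gamma$ is a \emph{clique sum} of induced subgraphs $\Gamma_1$ and $\Gamma_2$ if every vertex and every edge of $\Gamma$ belongs to one of them, and their common vertices are pairwise adjacent. There may be no common vertices. To \emph{substitute} a graph $\Lambda$ for a vertex $v$ is to replace $v$ by a copy of $\Lambda$, joining each vertex of the copy to each former neighbour of $v$.

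\begin{thm}\label{closure}
The class of liftable graphs is closed under passage to induced subgraphs, under substitution, and under clique sums.
\end{thm}

The first two assertions are routine. For the third, we must rotate one lift so that it fits inside another along the common clique.

\begin{lemma}\label{rotate}
Let $r,b,s\in B$ be positive. Suppose that $r$ and $b$ are separated modulo $I$, and that
$$\theta(r,b)<\tfrac1{20},\qquad N(s)\le N(r),\qquad N(s)N(b)=0 .$$
Then there is a unitary $w\in1+I$ with $wN(s)=N(s)$ and $N(r)wN(b)=0$.
\end{lemma}

\begin{proof}
Suppose that $\theta(r,b)<\delta\le1/20$. Fix $t_0$ so that, with $R=e_{t_0}(r)$, the element $Re_{t_0}(b)$ lies in $I$ and has norm less than $\delta$. For $t\le t_0$ put
$$Q=e_t(b),\qquad S=e_t(s),\qquad c=(1-S)RQ(1-S).$$
Then $c\in I$, $\norm{c}\le\norm{RQ}<\delta$, and $cN(s)=c^*N(s)=0$.

If $S$ and $Q$ are replaced by positive operators below $N(s)$ and $N(b)$, then $QS=0$ and $SRQ=SQ=0$, so $c-RQ$ becomes zero. By Lemma~\ref{limit} we can therefore choose $t$ with $\norm{c-RQ}\le\delta^2$.

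Let $w_1=\exp(c^*-c)$. This is a unitary in $1+I$ with $w_1N(s)=N(s)$ and $\norm{w_1-1}\le2\delta$. It is within $4\delta^2$ of $1-RQ+QR$. Since
$$N(r)(1-RQ+QR)N(b)=N(r)QRN(b)=N(r)(RQ)^2N(b),$$
we get $\theta(r,w_1bw_1^*)\le5\delta^2<\delta/2$. The triple $(r,w_1bw_1^*,s)$ again satisfies the hypotheses. Repeating the construction with $\delta/2,\delta/4,\dots$ gives unitaries whose products $w_i\cdots w_1$ converge to the required $w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{closure}]
For an induced subgraph, extend a family by zero. For a substitution, let $h_v$ be the sum of the elements at the vertices of $\Lambda$. Lift the resulting family on the original graph to $(a_v)$. The algebra $\overline{a_vBa_v}$ maps onto the hereditary subalgebra generated by $h_v$, which contains the $\Lambda$-family. Lift that family into $\overline{a_vBa_v}$.

Now let $\Gamma$ be a clique sum of liftable graphs $\Gamma_1$ and $\Gamma_2$, with vertex sets $V_1$ and $V_2$, and write $V_1\cap V_2=\{1,\dots,m\}$. Let $(h_v)$ be a $\Gamma$-family in $B/I$. By Lemma~\ref{corona}, we may assume that $B$ is unital and that there are $\Gamma$-families of contractions $(k_v)$ and $(l_v)$ with $k_vh_v=h_v$ and $l_vk_v=k_v$. Lift $(l_v)_{v\in V_1}$ to a $\Gamma_1$-family of contractions $(\tilde l_v)$. Lift $(k_v)_{v\in V_2}$ to a $\Gamma_2$-family of contractions $(\tilde k_v)$. We claim that the second lift can be chosen so that
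\begin{equation}\label{inside}
N(\tilde l_i)N(\tilde k_i^\flat)=0\qquad\text{for } 1\le i\le m .
\end{equation}

Suppose that this holds for all $i<j$. The element $(1-\tilde l_j)\tilde k_j^{1/2}$ lies in $I$. So, replacing $\tilde k_j$ by $\tilde k_j^{1/2}(1-u)\tilde k_j^{1/2}$ for a suitable positive contraction $u\in I$, we may assume that $\|(1-\tilde l_j)\tilde k_j\|<1/40$. This replacement preserves all the orthogonality relations. Put
$$r=\tilde l_j,\qquad b=\tilde k_j^\flat,\qquad s=\Big(\sum_{i<j}\tilde k_i\Big)^\flat .$$
By \eqref{flat} we have $\theta(r,b)=\|N(r)(1-\tilde l_j)N(b)\|<1/20$. Also $e_{1/2}(r)e_{1/2}(b)\in I$, because $l_jk_j=k_j$. The elements $\tilde k_1,\dots,\tilde k_m$ are mutually orthogonal, so $N(s)=\sum_{i<j}N(\tilde k_i^\flat)$ and $N(s)N(b)=0$. For $i<j$ we have
$$N(\tilde k_i^\flat)\le1-N(\tilde l_i)\le N(\tilde l_j),$$
and so $N(s)\le N(r)$.

Let $w$ be given by Lemma~\ref{rotate}, and replace every $\tilde k_v$ by $w\tilde k_vw^*$. The projections $N(\tilde k_i^\flat)$ with $i<j$ do not change, and \eqref{inside} now holds for $i=j$ as well. This proves the claim.

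Choose positive lifts $\tilde h_v$ of $h_v$. Set $a_v=\tilde k_v^\sharp\tilde h_v\tilde k_v^\sharp$ for $v\in V_2$, and $a_v=\tilde l_v\tilde h_v\tilde l_v$ for $v\in V_1\setminus V_2$. Each $a_v$ lifts $h_v$. The relations hold along the edges inside $V_2$ and inside $V_1\setminus V_2$. Any other edge joins some $v\in V_1\setminus V_2$ to some $i\in V_1\cap V_2$. There $\tilde l_v=\tilde l_vN(\tilde l_i)$, so $a_va_i=0$ by \eqref{inside} and \eqref{flat}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(1)]
Cycles are liftable by Theorem~\ref{cycles}. By Theorem~\ref{closure}, so are a single vertex, a single edge, and all complete graphs.

By Dirac's theorem \cite{Dirac}, a chordal graph is an iterated clique sum of complete graphs. An outerplanar graph is an iterated clique sum of vertices, edges and cycles: split it first into components, then at cut vertices, and then along chords of the outer cycles. Graphs of maximum degree at most two are outerplanar.

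A graph with at most five vertices is chordal, or is a cycle, or consists of an induced $C_4$ and one more vertex $v$. In the last case, if the neighbours of $v$ are pairwise adjacent, the graph is a clique sum of $C_4$ and a complete graph. If $v$ has exactly two neighbours and they are opposite, or if it has exactly three, the graph arises by substituting a two-vertex graph into $C_4$. If $v$ has four neighbours, the graph arises by substituting $C_4$ into an edge.
\end{proof}

Positivity is only a normalization, as the next statement shows.

\begin{corol}
Let $\Gamma$ be liftable, and let $(X_v)$ be operators on a Hilbert space such that $X_v^*X_w$ is compact for all adjacent $v,w$. Then there are compact perturbations $Y_v$ of $X_v$ with $Y_v^*Y_w=0$ for all adjacent $v,w$.
\end{corol}

\begin{proof}
Let $x_v$ be the image of $X_v$ in the Calkin algebra. Lift the $\Gamma$-family $(x_vx_v^*)$ to $(a_v)$. Factor $x_v=(x_vx_v^*)^{1/4}z_v$ and put $Y_v=a_v^{1/4}Z_v$, where $Z_v$ is any lift of $z_v$.
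\end{proof}

\section{Almost commuting matrices and graphs that do not lift}

Let $\mathcal C$ be a class of unital $C^*$-algebras, real or complex. We say that $\Gamma$ is \emph{stable in $\mathcal C$} if for each $\ve>0$ there is a $\delta>0$ with the following property: in any algebra in $\mathcal C$, positive contractions $(h_v)$ with $\norm{h_vh_w}\le\delta$ along the edges are within $\ve$ of a $\Gamma$-family. A liftable graph is stable in every class of complex algebras, as one sees by lifting from $\prod B_i/\bigoplus B_i$ to $\prod B_i$. So Theorem~\ref{main}(2) is contained in the following.

\begin{thm}\label{negative}
\begin{enumerate}
\item There is a planar graph of maximum degree three, with twenty vertices, that is not stable in $\{B(\ell^2)\}$.
\item There is a graph of maximum degree three that is stable neither in $\{M_m(\C)\}_{m\ge1}$ nor in $\{M_m(\R)\}_{m\ge1}$.
\end{enumerate}
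Both graphs have subdivisions of arbitrarily large girth for which stability fails in the same way.
\end{thm}

We use a small graph that forces two projections to commute. Devices of this kind are familiar from the theory of nonlocal games (see \cite{Ji}).

Let $\Lambda$ be a finite directed graph without loops, whose vertices we regard as variables standing for projections. We build a graph $\Gamma$ whose vertices are labelled by polynomials in these variables.
\begin{enumerate}
\item[(i)] For each variable $p$, take a path with at least two vertices, labelled alternately $p$ and $1-p$.
\item[(ii)] For each arrow $p\to q$, take a triangle with vertices $a,b,c$, labelled $pqp$, $p(1-q)p$ and $1-p$ respectively.
\item[(iii)] Join $c$ to a path vertex labelled $p$, join $a$ to a path vertex labelled $1-q$, and join $b$ to a path vertex labelled $q$.
\end{enumerate}
We call any such $\Gamma$ a \emph{model} of $\Lambda$. By taking long paths we can always find a model of maximum degree at most three. For $g\ge0$, let $\Gamma^{(g)}$ be obtained from $\Gamma$ by inserting $2g$ new vertices into every edge.

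\begin{lemma}\label{model}
Let $\Gamma$ be a model of $\Lambda$, and suppose that some $\Gamma^{(g)}$ is stable in $\mathcal C$. Then for each $\ve>0$ there is a $\delta>0$ such that, in any algebra in $\mathcal C$, projections whose commutators along the arrows of $\Lambda$ have norm at most $\delta$ are within $\ve$ of projections that commute along the arrows.
\end{lemma}

\begin{proof}
If the edge $vw$ has become the path $v=v_0,v_1,\dots,v_{2g},w$, and $v$ has label $\ell$, then label $v_0,v_1,\dots,v_{2g}$ alternately $\ell$ and $1-\ell$. Evaluate all the labels at the given projections. We obtain positive contractions $h_v$ with $\|h_v^2-h_v\|\le\delta$, and with $\norm{h_vh_w}\le\delta$ along the edges of $\Gamma^{(g)}$.

For small $\delta$ there is a nearby $\Gamma^{(g)}$-family. Its spectral projections for $(\frac12,\infty)$ form a $\Gamma^{(g)}$-family of projections $P_v$, as close as we like to the $h_v$. If some of the $P_v$ are mutually orthogonal and their labels add up to $1$, then their sum is a projection close to $1$, and so it equals $1$.

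Applied along the inserted paths, this observation gives $P_{v_{2g}}=P_v$. Hence the projections at the original vertices form a $\Gamma$-family. Applied along the path of a variable $p$, it shows that the projections there are alternately $p'$ and $1-p'$, for one projection $p'$ close to $p$. For an arrow $p\to q$ it gives $P_c=1-p'$ and then $P_a+P_b=p'$. Since $P_a(1-q')=0$ and $P_bq'=0$, we conclude that $p'q'=P_a=q'p'$.
\end{proof}

Let $\Lambda_d$ have the variables $p_1,q_1,\dots,p_d,q_d$, with one arrow, in either direction, between any two variables that have different subscripts.

\begin{lemma}\label{commuting}
Let $\Gamma$ be a model of $\Lambda_d$, and suppose that some $\Gamma^{(g)}$ is stable in $\{M_{2^d}(B)\mid B\in\mathcal C\}$. Then for each $\ve>0$ there is a $\delta>0$ such that, in any $B\in\mathcal C$, self-adjoint contractions $H_1,\dots,H_d$ with $\norm{[H_i,H_j]}\le\delta$ are within $\ve$ of commuting self-adjoint contractions.
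\end{lemma}

\begin{proof}
After an affine change of variables we may work with elements $0\le H_i\le1$. In $M_{2^d}(B)=M_2^{\otimes d}\otimes B$ consider the projections
$$p_i=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad
q_i=\begin{pmatrix}H_i&(H_i-H_i^2)^{1/2}\\(H_i-H_i^2)^{1/2}&1-H_i\end{pmatrix},$$
where the matrix is taken in the $i$th copy of $M_2$. Their commutators along the arrows of $\Lambda_d$ tend to zero with $\delta$, uniformly in $B$. Lemma~\ref{model} gives nearby projections $p_i',q_i'$ that commute whenever the subscripts differ.

Let $P=p_1\cdots p_d$ and $P'=p_1'\cdots p_d'$. These are close projections, so $UP'U^*=P$ for some unitary $U$ close to $1$. The elements $p_i'q_i'p_i'$ commute with one another and with every $p_j'$. Hence the elements $UP'q_i'P'U^*$ are commuting positive contractions in $PM_{2^d}(B)P\cong B$. They are close to the elements $Pq_iP$, which correspond to the $H_i$.
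\end{proof}

\begin{proof}[Proof of Theorem~\ref{negative}]
(1) The graph $\Lambda_2$ is a $4$-cycle. Orient it cyclically, and let $\Gamma$ be the model in which every path has two vertices. It has $4\cdot2+4\cdot3=20$ vertices. It consists of four ``houses'', each a square with a triangle on top, arranged in a ring. One bottom corner of each house is joined to the apex of the next. So $\Gamma$ is planar and has maximum degree three.

Let $T_m$ be the unilateral weighted shift with weights $\min(1,k/m)$ for $k\ge1$. Then $\norm{[T_m^*,T_m]}\le2/m$, so the real and imaginary parts of $T_m$ almost commute. But $T_m$ is a compact perturbation of the unilateral shift. Every operator at distance less than $1$ from $T_m$ is therefore Fredholm of index $-1$, and is not normal. Since $M_4(B(\ell^2))\cong B(\ell^2)$, Lemma~\ref{commuting} shows that no $\Gamma^{(g)}$ is stable in $\{B(\ell^2)\}$.

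(2) The conclusion of Lemma~\ref{commuting} is false for $d=3$ and $\mathcal C=\{M_m(\C)\}_{m\ge1}$, by Voiculescu \cite{Voiculescu} and Davidson \cite{Davidson}. Appending two zero matrices shows that it is false for $d=5$. It is also false for $d=5$ and $\mathcal C=\{M_m(\R)\}_{m\ge1}$. This was proved by Boersema, Loring and Ruiz (Section~6 of \cite{BLR}), using an asymptotic morphism on the $4$-sphere that is detected by real $K$-theory. So if $\Gamma$ is a model of $\Lambda_5$ of maximum degree three, then no $\Gamma^{(g)}$ is stable in either class.

In both cases the girth of $\Gamma^{(g)}$ is at least $3(2g+1)$, and subdivision preserves planarity and the degree bound.
\end{proof}

The graph in part~(1) has $K_4$ as a minor, and no outerplanar graph does. We do not know whether every graph without a $K_4$ minor is liftable. By Theorem~\ref{main}, the least number of vertices in a graph that is not liftable lies between $6$ and $20$.

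\end{document}
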